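\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bw}{\mathcal{BW}}
\newcommand{\Hd}{H_{\mathcal{D}}}
\newcommand{\obw}{\Omega_{\bw}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bww}{\mathbf{w}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bk}{\mathbf{k}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\cone}{Cone}
\DeclareMathOperator{\spec}{Spec}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
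\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Chern Classes in Bloch-Wigner Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this paper we show that the Beilinson-Chern classes of a smooth complex
algebraic variety $X$ are given by real Grassmann polylogarithms, in every
weight and on all of the algebraic $K$-theory of $X$. Hain and Yang
\cite[Theorems C and D]{HY} proved this for the restriction of the $m$th class
to $r_mK_n(\eta_X)$, the part of the $K$-theory of the generic point of $X$
that comes from $GL_m$. We remove both the restriction on the rank and the
passage to the generic point. The outcome is a theory of Chern classes in
Bloch-Wigner cohomology which lifts Beilinson's and obeys the Whitney formula.
As an application, we show that a class of degree $2m$ on a smooth projective
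variety comes from Bloch-Wigner cohomology with coefficients in $\R(m)$ if and
only if it is a real combination of classes of algebraic cycles.

We begin with some definitions from \cite{HM} and \cite{HY}. Write
$\Omega^\bullet(X)$ for the holomorphic forms on $X$ that are logarithmic at
infinity. An iterated integral of elements of $\Omega^1(X)$ that depends only
on the homotopy class of the path is a multivalued function on $X$. A real
polynomial in the real and imaginary parts of such functions is called a
\emph{Bloch-Wigner function} if it is single valued. These functions, together
with the real and imaginary parts of elements of $\Omega^\bullet(X)$, generate
the differential graded algebra $\obw^\bullet(X)$ of \emph{Bloch-Wigner forms}.
It has a multiplicative weight filtration in which logarithmic $j$-forms and
iterated integrals of length $j$ have weight at most $2j$. The
\emph{Bloch-Wigner complex} is
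\[
\R(m)^\bullet_\bw(X)=\cone\bigl[F^mW_{2m}\Omega^\bullet(X)\to
W_{2m}\obw^\bullet(X)\otimes\R(m-1)\bigr][-1].
\]
It maps to the real Deligne complex of $X$, but is far smaller.

Let $G^m_n$ be the variety of $n$-planes in $\PP^{m+n}$ that are transverse to
all faces of the coordinate simplex. Intersection with the $j$th coordinate
hyperplane and projection from the $j$th vertex give maps
\[
A_j:G^m_n\to G^m_{n-1},\qquad B_j:G^{m+1}_n\to G^m_n .
\]
The $A_j$ make the $G^m_n$ into a truncated simplicial variety $G^m_\bullet$,
with $G^m_n$ in dimension $m+n$. A \emph{real Grassmann $m$-cocycle} is an
alternating cocycle of degree $2m$ in $\R(m)^\bullet_\bw(G^m_\bullet)$ whose
holomorphic part on $G^m_0=(\C^\ast)^m$ is
$\vol_m=\bigwedge_j dx_j/x_j$. Its class is a \emph{real Grassmann
$m$-logarithm}. Hain and Yang constructed one for $m\le4$. For larger $m$ they
constructed one on a Zariski open subset of $G^m_\bullet$.

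Goncharov \cite{Gchow,Garak} defined, for every $m$, a cocycle
$\psi^m=(\psi^m_n)$ of \emph{smooth} forms on $G^m_\bullet$, by integrating over
the $n$-planes. It satisfies the dual equation
\begin{equation}\label{dual}
\sum_j(-1)^jB_j^\ast\psi^m_n=0 .
\end{equation}
Our starting point is that these integrals are Bloch-Wigner forms.

\begin{thmA}
For every $m\ge1$, the cocycle $\psi^m$ is a real Grassmann $m$-cocycle on the
whole of $G^m_\bullet$. Its component $\psi^m_n$ involves only Bloch-Wigner
functions of weight at most $2n+2$.
\end{thmA}

In particular, $D_m=\psi^m_{m-1}$ gives an $\R(m-1)$-valued Bloch-Wigner
function on $G^m_{m-1}$ which satisfies two $(2m+1)$-term functional equations.

A variety may carry very few global Bloch-Wigner forms, so we localize. Denote
by $\HH^\bullet_\bw(X,\R(m))$ the hypercohomology of the complex of Zariski
sheaves associated to $\R(m)^\bullet_\bw$. These groups form a bigraded ring
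which maps to Deligne cohomology. At the generic point they are the groups of
\cite{HY}. Our main result is:

\begin{thmB}
For all smooth complex varieties $X$ and all $m\ge1$ and $n\ge0$, the cocycle
$\psi^m$ determines a natural map
\[
c_m^\bw:K_n(X)\to\HH^{2m-n}_\bw(X,\R(m))
\]
whose composite with $\HH^{2m-n}_\bw(X,\R(m))\to\Hd^{2m-n}(X,\R(m))$ is the
Beilinson-Chern class $c_m^B$. It is a homomorphism when $n>0$. On $K_0(X)$ the
Whitney formula
\[
c^\bw_m(x+y)=\sum_{a+b=m}c^\bw_a(x)\,c^\bw_b(y),\qquad c_0^\bw=1,
\]
holds in Bloch-Wigner cohomology.
\end{thmB}

At the generic point the map is given by a finite formula. Let $F=\C(X)$ and
$N\ge m$. Given $g=(g_0,\dots,g_n)\in GL_N(F)^{n+1}$, denote the $k$th column of
$g_j$ by $v_j^k$. Call $g$ \emph{generic} if the $v_j^k$ with $k\le N-m+1$ are
in general position. In this case, let $\bi=(i_0,\dots,i_n)$ be non-negative
integers with sum $|\bi|=N-m$. The quotient of $F^N$ by the $v_j^k$ with
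$k\le i_j$ has dimension $m$. When $n\ge m$, the linear relations between the
images of $v_0^{i_0+1},\dots,v_n^{i_n+1}$ in this quotient form a point
$\rho_\bi(g)$ of $G^m_{n-m}(F)$.

\begin{thmC}
Suppose that $n\ge m$ and that $x$ is any element of $K_n(\eta_X)$. Its
Hurewicz image is represented, for some $N\ge m$, by a homogeneous cycle
$\sum a_g\,g$ of $GL_N(F)$ whose terms are generic. For every such cycle,
$c_m^B(x)$ is the class of the Bloch-Wigner cocycle
\[
(-1)^m\sum_g a_g\sum_{|\bi|=N-m}\rho_\bi(g)^\ast\psi^m_{n-m}.
\]
In particular, the Bloch-Wigner function $D_m$ computes $c_m^B$ on all of
$K_{2m-1}(\spec\C)$.
\end{thmC}

When $N=m$ the inner sum has one term, and this is the construction of
\cite{HY}. Suslin's rank conjecture predicts that the rank $m$ part already
accounts for the rational span of the image of $c_m^B$. Theorem C does not
depend on that conjecture.

In \cite{HY}, Deligne classes are lifted by splitting the map from Bloch-Wigner
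to Deligne cohomology, under a rational $K(\pi,1)$ hypothesis. Theorem B cannot
be proved in this way, as the map is not surjective in general. In degree $2m$
we can determine its image.

\begin{thmD}
If $X$ is smooth and projective, the image of
\[
\HH^{2m}_\bw(X,\R(m))\to H^{2m}(X,\R(m))
\]
is the real span of the classes of algebraic cycles of codimension $m$.
\end{thmD}

Thus the Hodge conjecture for $X$ is equivalent to the assertion that every
Hodge class is represented by a Zariski hypercocycle of the Bloch-Wigner
complex.

The cocycle $\psi^m$, its functional equations and the sum over $\bi$ are due to
Goncharov \cite{Gchern,Gchow,Garak}, who used them to write down Chern classes
in the ordinary Deligne complex. Read as a statement about smooth forms, the
formula of Theorem C is his. What we add is that the cocycle lies in the
Bloch-Wigner complex, and that the Whitney formula, and with it stability in
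$N$, holds by homotopies that lie there too. We prove the parts of his
construction that we use, since we need them for degenerate configurations and
with exact constants.

In weight 3, Goncharov and Zhao \cite{GZ} evaluated the integral that defines
$D_3$. Rojas \cite{Rojas} records as open the question of whether $D_m$ is
polylogarithmic when $m>3$. Theorem A answers the version of this question in
which ``polylogarithmic'' means ``Bloch-Wigner.'' Iterated integrals that satisfy
the $(2m+1)$-term equations were constructed in \cite{Gsimple}, and Kupers,
Rudenko and Sierra \cite{KRS} have shown that they represent a non-zero multiple
of the Borel class of $GL_m(\C)$. This corresponds to the case where $X$ is a
point and $N=m$. In weights up to 4 there are finer results in terms of
classical polylogarithms \cite{Gconf,GR}. We do not obtain such expressions in
higher weight. Nor do we address the uniqueness of the real Grassmann
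$m$-logarithm.

\medskip
\noindent\emph{Conventions.} Deligne cohomology means absolute Hodge cohomology
\cite{Bhodge}, as in \cite{HY}. We write $\R(m)=(2\pi i)^m\R$, and
$\pr:\C\to\R(m-1)$ for the projection with kernel $\R(m)$. The differential of
the cone is $(\omega,\phi)\mapsto(d\omega,\pr\omega-d\phi)$. A cocycle of even
total degree on a simplicial variety is a sequence $(C_p)$ with
$dC_p=\partial^\ast C_{p-1}$, where $\partial$ is the alternating sum of the face
maps. Chern classes are normalized so that $c_1$ takes the homogeneous 1-cycle
$(1,f)$ to $df/f$ in de~Rham cohomology. The sign in Theorem C depends on these
choices.

Vectors in an $N$-dimensional space are in \emph{general position} if any $N$ or
fewer of them are linearly independent. A \emph{sheaf} is a Zariski sheaf on the
category of smooth complex varieties. We use the same symbol for a presheaf and
its associated sheaf.

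\section{Bloch-Wigner Cohomology}\label{sec:bw}

In this section we describe a multiplicative model of the Bloch-Wigner complex
and a criterion for recognizing Bloch-Wigner functions.

Let $T^\bullet(m)(X)$ be the complex of all
\[
\beta\in W_{2m}\obw^\bullet(X)\otimes\C[t,dt]
\]
such that $\beta|_{t=0}$ takes values in $\R(m)$ and
$\beta|_{t=1}\in F^mW_{2m}\Omega^\bullet(X)$. This is the usual path model of a
homotopy fiber product; for its use in Deligne cohomology see \cite{BW}. The map
\begin{equation}\label{tocone}
T^\bullet(m)(X)\to\R(m)^\bullet_\bw(X),\qquad
\beta\mapsto\Bigl(\beta|_{t=1},\ \pr\int_0^1\beta\Bigr)
\end{equation}
is therefore a natural quasi-isomorphism. (The factor $dt$ is moved to the left
before integrating.) The wedge product makes $\bigoplus_mT^\bullet(m)$ into a
commutative differential graded algebra, and so gives the product on
$\HH^\bullet_\bw$.

The comparison map of \cite[\S3]{HY} comes from the inclusion of the
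Bloch-Wigner forms in a multiplicative mixed Hodge complex of $X$. After taking
the limit over compactifications, it is a map of complexes of presheaves. Since
Deligne cohomology satisfies Zariski descent, it induces a ring homomorphism
$\HH^\bullet_\bw(X,\R(\ast))\to\Hd^\bullet(X,\R(\ast))$. The same holds for
simplicial varieties. The further map to $H^\bullet(X,\C)$ is induced by
$\beta\mapsto\beta|_{t=1}$.

For a nowhere vanishing holomorphic function $f$, set
\[
\alpha(f)=d(t\log|f|)+i\,d\arg f
=\log|f|\,dt+\frac{t+1}{2}\,\frac{df}{f}+\frac{t-1}{2}\,\frac{d\bar f}{\bar f}.
\]
This is a closed 1-form, and $\alpha(fg)=\alpha(f)+\alpha(g)$. We extend
$\alpha$ to exterior powers by
$\alpha(f_1\wedge\dots\wedge f_p)=\alpha(f_1)\wedge\dots\wedge\alpha(f_p)$.

Now let $S$ be a smooth connected variety. Set $\F_{-1}=0$. For $l\ge0$, let
$\F_l$ be the space of smooth functions $f:S\to\C$ for which
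\begin{equation}\label{df}
df=\sum_k g_k\,\omega_k+\sum_k h_k\,\overline{\omega}_k
\end{equation}
with $\omega_k\in\Omega^1(S)$ and $g_k,h_k\in\F_{l-1}$.

\begin{lemma}\label{recognize}
The real and imaginary parts of an element of $\F_l$ are Bloch-Wigner functions
of weight at most $2l$.
\end{lemma}

\begin{proof}
Fix a base point. Let $\widetilde S$ be the universal cover of $S$ and
$\widetilde S^c$ its complex conjugate. We first show, by induction on $l$, that
each $f\in\F_l$ is the restriction to the diagonal of a holomorphic function
$\hat f$ on $\widetilde S\times\widetilde S^c$. In the notation of \eqref{df},
consider the holomorphic 1-form
$\sum\hat g_k\omega_k+\sum\hat h_k\overline\omega_k$, where $\omega_k$ is taken on
the first factor and $\overline\omega_k$ on the second. Its exterior derivative
pulls back to zero on the diagonal. The diagonal is totally real of maximal
dimension, so the form is closed. Take $\hat f$ to be the primitive that agrees
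with $f$ on the diagonal.

Let $I_a$ be the space of functions on based paths in $S$ that are given by
iterated integrals of length $\le a$ of elements of $\Omega^1(S)$. View $\hat f$
as a function of two paths. Integrating $d\hat f$ first along the second path
and then along the first, we find inductively that
\[
\hat f\in\sum_{a+b\le l}I_a\otimes\overline{I_b}.
\]
Let $Z\subseteq I_l$ consist of the functions that depend only on the homotopy
class of the path. Choose a basis $\{b_\mu\}$ of $I_l$ that contains a basis of
$Z$ and a basis of each $I_a$. Write
$\hat f=\sum c_{\mu\nu}\,b_\mu\otimes\overline{b_\nu}$. Only pairs of total length
at most $l$ occur. For each path $\gamma$ we have $\hat f(\cdot,\gamma)\in Z$.
Since the $\overline{b_\nu}$ are linearly independent, $c_{\mu\nu}=0$ unless
$b_\mu\in Z$. In the same way, $c_{\mu\nu}=0$ unless $b_\nu\in Z$. Restrict to the
diagonal. As $f$ is single valued, the result follows.
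\end{proof}

\section{The Integral Attached to a Configuration}\label{sec:int}

Let $S$ be a smooth connected variety and let $m\ge1$. A \emph{configuration of
rank $m$} over $S$ is a sequence $\bv=(v_0,\dots,v_p)$ of sections of an
algebraic vector bundle $V$ of rank $m$, such that the span of each subset has
constant dimension. Denote by $\bv\setminus j$ the configuration obtained by
omitting $v_j$. If $v_j\ne0$, denote the image of $\bv\setminus j$ in $V/v_j$ by
$\bv/j$. We say that $\bv$ is \emph{essential} if every $\bv\setminus j$ spans
$V$.

Suppose that $\bv$ is essential, and put $n=p-m\ge0$. The relations
$\sum x_jv_j=0$ form a $\PP^n$-bundle $L\subseteq S\times\PP^p$, and no $x_j$
vanishes identically on a fiber. Let $Y\subseteq L$ be the complement of the
coordinate hyperplanes. A \emph{good compactification} of $Y$ is a birational
morphism $\widetilde L\to L$ which is an isomorphism over $Y$, where
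$\widetilde L$ is smooth and projective over $S$, and $\widetilde L-Y$ is a
relative divisor with simple normal crossings. One is obtained by blowing up the
intersections of the hyperplanes in order of increasing dimension \cite{DP}.

For each component $D$ of $\widetilde L-Y$ there is a residue map $\res_D$ on
$\Lambda^\bullet\OO^\ast(Y)$. It takes $z\wedge\xi'+\xi''$ to $\xi'|_D$ whenever
$z$ is a local equation of $D$ and the entries of $\xi'$ and $\xi''$ are units
along $D$. We write $\int_L$ for integration over the fibers of $Y\to S$.

\begin{lemma}\label{stokes}
If $\xi\in\Lambda^p\OO^\ast(Y)$, then $\int_L\alpha(\xi)$ converges absolutely and
is a smooth form on $S$ with coefficients in $\C[t,dt]$. For every good
compactification,
\[
d\int_L\alpha(\xi)=2\pi i\sum_D\int_D\alpha(\res_D\xi).
\]
\end{lemma}

\begin{proof}
Choose local fiber coordinates $z_1,\dots,z_n$ on $\widetilde L$ in which the
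boundary is a union of coordinate hyperplanes. Locally, $\alpha(\xi)$ is a sum of
terms
\begin{equation}\label{local}
\alpha(z_{j_1})\wedge\dots\wedge\alpha(z_{j_k})\wedge\beta,\qquad j_1<\dots<j_k,
\end{equation}
where $\beta$ is a product of forms $\alpha(u)$, each $u$ being a unit. Each
$z_j$ therefore contributes at most one of the singular factors $\log|z_j|$,
$1/z_j$ and $1/\bar z_j$ to a coefficient. These factors are locally integrable
and do not depend on the point of $S$. This gives the first assertion.

In the sense of currents, $d\alpha(z)$ is $2\pi i$ times the current of
integration over $z=0$. The singular factors of \eqref{local} involve separate
variables, so the Leibniz rule applies. It shows that $d\alpha(\xi)$ is $2\pi i$
times the sum of the currents $\alpha(\res_D\xi)$ on the divisors $D$. Now push
forward to $S$. No sign appears, as the fibers have even real dimension.
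\end{proof}

Set
\[
\langle x_0,\dots,x_p\rangle=\frac{x_1}{x_0}\wedge\dots\wedge\frac{x_p}{x_0}
=\sum_j(-1)^jx_0\wedge\dots\wedge\widehat{x_j}\wedge\dots\wedge x_p .
\]
The second expression shows that this symbol is alternating and that
\begin{equation}\label{koszul}
\sum_j(-1)^j\langle x_0,\dots,\widehat{x_j},\dots,x_p\rangle=0 .
\end{equation}
Along a divisor where $x_j$ has a simple zero and no other coordinate vanishes,
its residue is $(-1)^{j-1}\langle x_0,\dots,\widehat{x_j},\dots,x_p\rangle$.

\begin{definition}
If $\bv$ is essential, set
\[
\Psi(\bv)=(-2\pi i)^{-n}\int_L\alpha\bigl(\langle x_0,\dots,x_p\rangle\bigr).
\]
Otherwise set $\Psi(\bv)=0$.
\end{definition}

This is a form of total degree $2m-p$. It is alternating in the $v_j$ and
commutes with base change. The proof of the next result is postponed to Section
\ref{sec:hyper}.

\begin{theorem}\label{isbw}
For every configuration $\bv$ of rank $m$ over $S$, the form $\Psi(\bv)$ lies in
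$T^{2m-p}(m)(S)$. It involves only Bloch-Wigner functions of weight at most
$2n+2$.
\end{theorem}

We shall need the following identities.

\begin{lemma}\label{identities}
Let $\bv$ be a configuration.
\begin{enumerate}
\item[(a)] If $\bv$ is in general position, then
$d\Psi(\bv)=\sum_j(-1)^j\Psi(\bv\setminus j)$.
\item[(b)] If one of the $v_j$ is zero, then $\Psi(\bv)=0$.
\item[(c)] Suppose that $\bv$ has rank at least $2$ and contains no zero vector.
If $\bv$ is essential, or does not span, then $\sum_j(-1)^j\Psi(\bv/j)=0$. If $v_k$
is not in the span of the other vectors, then $\Psi(\bv/j)=0$ for all $j\ne k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\bv$ is not essential, neither are its faces. If it is essential, then
$L$ is itself a good compactification, and the formula is Lemma \ref{stokes}.

(b) We may assume that $\bv$ is essential. Choose $k\ne j$. Since $x_j$ does not
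occur in the equations of $L$, there is an automorphism of $Y$ over $S$ that
inverts $x_j/x_k$ and fixes the other ratios $x_l/x_k$. It changes the sign of
the integrand.

(c) Forgetting $x_j$ identifies the relations of $\bv$ with those of $\bv/j$, and
one of these configurations spans if and only if the other does. If $\bv$ is
essential, then so is each $\bv/j$, and the sum vanishes by \eqref{koszul}. If
$v_k$ is not in the span of the other vectors, then $x_k$ vanishes on all
relations, so that $\bv/j$ is inessential when $j\ne k$.
\end{proof}

By (c), the sum $\sum_j(-1)^j\Psi(\bv/j)$ can be non-zero only if $\bv$ spans and
exactly one of its vectors lies outside the span of the others. This never
happens for a configuration of rank at least 2 in general position.

\section{Real Grassmann Polylogarithms}\label{sec:grass}

A point of $G^m_n$ is the space of relations between $m+n+1$ vectors in general
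position in $\C^m$, so there is a universal configuration $\bv$ over $G^m_n$. The
maps $A_j$ and $B_j$ correspond to $\bv\mapsto\bv\setminus j$ and
$\bv\mapsto\bv/j$. Define $\psi^m_n$ to be the image of $\Psi(\bv)$ under
\eqref{tocone}. Carrying out the integration in $t$ gives the forms of
\cite{Gchow,Garak}, up to normalization.

\begin{proof}[Proof of Theorem A]
By Theorem \ref{isbw}, $\psi^m_n$ lies in $\R(m)^{m-n}_\bw(G^m_n)$ and involves
only functions of the stated weight. It is alternating. Lemma
\ref{identities}(a) says that $\psi^m$ is a cocycle, and Lemma
\ref{identities}(c) gives \eqref{dual}. When $n=0$ there is no integration, and
the restriction of $\Psi(\bv)$ to $t=1$ is $\vol_m$.
\end{proof}

When some of the vectors fall into a subspace, the cocycle equation acquires an
extra term. This term is the source of the Whitney formula.

Let $W\subset V$ be a subbundle of rank $a\ge1$ and corank $b\ge1$. Let
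$\bww=(w_0,\dots,w_q)$ be sections of $W$, and $\bv=(v_0,\dots,v_p)$ sections of
$V$, where $p,q\ge0$. We say that $\bu=(\bww,\bv)$ has \emph{type $(a,b)$} if any
$r$ of the $w_j$ and any $s$ of the $v_j$ together span a subspace of dimension
\begin{equation}\label{rank}
\min\bigl(a+b,\ \min(a,r)+s\bigr).
\end{equation}
Denote the image of $\bv$ in $V/W$ by $\bar\bv$, and regard $\bww$ as a
configuration of rank $a$.

\begin{proposition}\label{twostep}
If $\bu=(\bww,\bv)$ has type $(a,b)$, then
\[
d\Psi(\bu)=\sum_{j=0}^{p+q+1}(-1)^j\Psi(\bu\setminus j)
-(-1)^q\,\Psi(\bww)\wedge\Psi(\bar\bv),
\]
where the last term is understood to be zero when $q<a$.
\end{proposition}

\begin{proof}
If $q<a$, then $\bu$ is in general position and Lemma \ref{identities}(a)
applies. If $q\ge a$ and $p<b$, then $\bu$, its faces and $\bar\bv$ are all
inessential. So assume that $q\ge a$ and $p\ge b$. Then $\bu$ is essential, and
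$\bww$ and $\bar\bv$ are essential and in general position. Let $L$, $L'$ and
$L''$ be their respective spaces of relations. Write $y_j$ for the coefficient of
$w_j$ and $x_j$ for that of $v_j$. Then $L'$ is the subspace $x=0$ of $L$, and
$(y,x)\mapsto x$ is the linear projection from $L'$ onto $L''$. Let
$\widetilde L$ be the blow-up of $L$ along $L'$. Its exceptional divisor is
$E=L'\times_SL''$.

We check that $\widetilde L$ is a good compactification. A point of $L-L'$ is a
relation that involves some $v_j$. By \eqref{rank}, the vectors that occur in
such a relation span $V$. The coordinates that vanish at the point are therefore
linearly independent on $L$. At a point of $E$, choose $y_l$ that is non-zero on
the first factor and $x_k$ that is non-zero on the second. Then $x_k/y_l$ is a
local equation of $E$. Those of the functions $y_j/y_l$ and $x_j/x_k$ that vanish
at the point restrict to part of a system of fiber coordinates on $E$, since
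$\bww$ and $\bar\bv$ are in general position.

Now apply Lemma \ref{stokes}. The strict transforms of the coordinate hyperplanes
contribute the terms $(-1)^j\Psi(\bu\setminus j)$. There is one exception. When
$p=b$, every hyperplane $x_j=0$ equals $L'$ and has empty strict transform. But
the corresponding faces of $\bu$ are then inessential. Finally,
\[
\langle y_0,\dots,y_q,x_0,\dots,x_p\rangle=(-1)^q\,\frac{x_0}{y_0}\wedge
\langle y_0,\dots,y_q\rangle\wedge\langle x_0,\dots,x_p\rangle .
\]
By Fubini's theorem, $E$ contributes $-(-1)^q\Psi(\bww)\wedge\Psi(\bar\bv)$.
\end{proof}

\section{Homology of $GL_N$}\label{sec:gl}

In this section we construct universal classes in Bloch-Wigner cohomology,
following the method of \cite{Gchern}.

For a smooth variety $Z$, let $\Q[Z]$ be the sheaf of $\Q$-vector spaces freely
generated by the maps to $Z$. Its stalk at a local ring $\OO$ has basis
$Z(\OO)$. If $G$ is a linear algebraic group and $BG=EG/G$ is its standard
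simplicial classifying variety, then $\HH^{2m}_\bw(BG,\R(m))$ is the group of
morphisms $\Q[BG]\to T(m)[2m]$ in the derived category of sheaves.

By a \emph{resolution} we mean a left resolution $P\to\Q$ by sheaves of
$G$-modules, not necessarily free. It gives a morphism to the coinvariants,
\begin{equation}\label{lambda}
\Q[BG]\xleftarrow{\ \sim\ }(\Q[EG]\otimes P)_G\longrightarrow P_G ,
\end{equation}
which is natural in $G$ and $P$ and is the identity when $P=\Q[EG]$. Thus a
$G$-invariant chain map $P\to T(m)[2m]$ has a class in
$\HH^{2m}_\bw(BG,\R(m))$. This class is unchanged by invariant homotopies and by
pulling back along maps of resolutions. The product of two such classes is
represented by the product of the chain maps on the tensor product of the
resolutions.

Let $V$ be a representation of $G$ of dimension $N$, and let $1\le c\le N$. A
\emph{$c$-frame} is a sequence of $c$ linearly independent vectors in $V$. Let
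$E^c_p(V)$ be the variety of $(p+1)$-tuples of $c$-frames
$(v_j^1,\dots,v_j^c)$, $0\le j\le p$, such that all of the $v_j^k$ together are
in general position. The face maps omit a frame.

\begin{lemma}\label{acyclic}
The complex $\Q[E^c_\bullet(V)]$ is a resolution.
\end{lemma}

\begin{proof}
A cycle in a stalk involves finitely many points over a local $\C$-algebra.
General position is tested in the residue field, and $V$ is Zariski dense in its
base change to that field. So there is a constant frame which is in general
position with respect to each of these points. The cycle bounds the cone obtained
by inserting this frame in the first place.
\end{proof}

Suppose that $m\ge1$ and $c\ge N-m+1$. For $\bi=(i_0,\dots,i_p)$ with
$|\bi|\le N-m$, let $\bv_\bi$ be the configuration
\[
(v_0^{i_0+1},\dots,v_p^{i_p+1})\quad\text{in}\quad
V/\operatorname{span}\{v_j^k:k\le i_j\}
\]
over $E^c_p(V)$. It has rank $N-|\bi|$ and is in general position. Set
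\[
C^m_p(V)=\sum_{|\bi|=N-m}\Psi(\bv_\bi)\ \in\ T^{2m-p}(m)\bigl(E^c_p(V)\bigr).
\]
This is zero if $m>N$ or $p<m$. We also set $C^0_0=1$, and $C^0_p=0$ for $p>0$.

\begin{proposition}
The $C^m_p(V)$ define a $G$-invariant chain map
$\Q[E^c_\bullet(V)]\to T(m)[2m]$.
\end{proposition}

\begin{proof}
Invariance is clear. By Lemma \ref{identities}(a),
\[
dC^m_p=\sum_{|\bi|=N-m}\ \sum_j(-1)^j\Psi(\bv_\bi\setminus j).
\]
The terms with $i_j=0$ add up to $\partial^\ast C^m_{p-1}$. If $i_j>0$, then
$\bv_\bi\setminus j=\bv_{\bi'}/j$, where $\bi'$ is obtained by lowering $i_j$ by
one. The remaining terms therefore add up to
\[
\sum_{|\bi'|=N-m-1}\ \sum_j(-1)^j\Psi(\bv_{\bi'}/j),
\]
which is zero by Lemma \ref{identities}(c).
\end{proof}

\begin{definition}
Let $\gamma_m(V)\in\HH^{2m}_\bw(BG,\R(m))$ be the class of $(-1)^mC^m(V)$.
\end{definition}

This class is natural in $G$. It does not depend on $c$, because shortening the
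frames is a map of resolutions.

\begin{remark}\label{evaluate}
Take $G=GL(V)$ and fix a $c$-frame $e$. Let $P\subset\Q[EG]$ be generated by the
$(g_0,\dots,g_p)$ with $(g_0e,\dots,g_pe)\in E^c_p(V)$. The proof of Lemma
\ref{acyclic} shows that $P$ is a resolution, and its stalks are free modules. So
$P_G\to\Q[BG]$ is a quasi-isomorphism. By naturality, \eqref{lambda} is its
inverse. Consequently, over a function field, every homology class of $G$ is
represented by a cycle in $P_G$. The value of $\gamma_m(V)$ on such a cycle is
found by evaluating $(-1)^mC^m_p(V)$ at the points $(g_0e,\dots,g_pe)$.
\end{remark}

\section{The Whitney Formula}\label{sec:whitney}

No splitting principle is available in Bloch-Wigner cohomology, so we prove the
Whitney formula by writing down a homotopy.

\begin{theorem}\label{whitney}
If $W$ is a subrepresentation of a representation $V$ of $G$, then
\[
\gamma_m(V)=\sum_{a+b=m}\gamma_a(W)\,\gamma_b(V/W)
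\quad\text{in }\HH^{2m}_\bw(BG,\R(m)).
\]
\end{theorem}

\begin{proof}
Let $N'=\dim W$, $N''=\dim V/W$ and $N=N'+N''$. We may assume that $m$, $N'$ and
$N''$ are positive. In this proof all frames are bases, and we drop $c$ from the
notation.

Let $P_{q,p}\subset E_q(W)\times E_p(V)$ consist of the tuples of bases
$(w_j^k)$ and $(v_j^k)$ with the following property: any $N$ or fewer of these
vectors, of which at most $N'$ are $w$'s, are linearly independent. Let $P$ be the
total complex of the $\Q[P_{q,p}]$, with differential
$\partial=\partial'+(-1)^q\partial''$. The argument of Lemma \ref{acyclic} shows
that $\Q[P_{q,\bullet}]$ resolves $\Q[E_q(W)]$. So $P$ is a resolution. There are
maps of resolutions
\[
\Q[E_\bullet(V)]\longleftarrow P\longrightarrow
\Q[E_\bullet(W)]\otimes\Q[E_\bullet(V/W)].
\]
The first is the augmentation of the first factor. The second takes a basis of
$V$ to the image of its first $N''$ vectors. It is enough to find invariant
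elements $h_{q,p}$ of $T^{2m-p-q-1}(m)(P_{q,p})$ such that
\begin{equation}\label{homotopy}
dh_{q,p}+(\partial^\ast h)_{q,p}
=\delta_{q,0}\,C^m_p(V)-\sum_{a+b=m}C^a_q(W)\wedge C^b_p(V/W).
\end{equation}

For $r\ge1$, let $J_r$ be the set of pairs of multi-indices
$\bk=(k_0,\dots,k_q)$ and $\bi=(i_0,\dots,i_p)$ with
\[
|\bk|+|\bi|=N-r\quad\text{and}\quad|\bk|<N'.
\]
For such a pair, let $\bu_{\bk,\bi}$ be the configuration
\[
(w_0^{k_0+1},\dots,w_q^{k_q+1},v_0^{i_0+1},\dots,v_p^{i_p+1})
\]
in the quotient of $V$ by the $w_j^l$ with $l\le k_j$ and the $v_j^l$ with
$l\le i_j$. It has rank $r$ and contains no zero vector. If $|\bi|\ge N''$, it is
in general position. Otherwise it has type $(N'-|\bk|,N''-|\bi|)$, and its two
constituents are the configurations $\bww_\bk$ and $\bar\bv_\bi$ that Section
\ref{sec:gl} attaches to $W$ and $V/W$. Define
\[
h_{q,p}=(-1)^q\sum_{(\bk,\bi)\in J_m}\Psi(\bu_{\bk,\bi}).
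\]
This is invariant, and it lies in $T(m)$ by Theorem \ref{isbw}. Compute
$dh_{q,p}$ using Lemma \ref{identities}(a) and Proposition \ref{twostep}. There
are three kinds of terms.

(i) \emph{Products.} These add up to $-\sum C^a_q(W)\wedge C^b_p(V/W)$, where the
sum is over $a+b=m$ with $a,b\ge1$.

(ii) \emph{Faces that omit a vector whose index $k_j$ or $i_j$ is zero.} Those
that retain at least one $w$ and one $v$ add up to $-(\partial^\ast h)_{q,p}$.
When $q=0$, the faces that omit the only $w$ add up to $C^m_p(V)$. When $p=0$, the
faces that omit the only $v$ contribute nothing, since $\bi=0$ and the $w$'s do
not span.

(iii) \emph{Faces that omit a vector whose index is positive.} Lowering that index
by one identifies these with the terms of
\begin{equation}\label{third}
(-1)^q\sum_{(\bk,\bi)\in J_{m+1}}\ \sum_j(-1)^j\Psi(\bu_{\bk,\bi}/j),
\end{equation}
except that the terms with $|\bk|=N'-1$ and $j\le q$ do not occur. In a missing
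term, all of $W$ has been divided out. If $q>0$, the configuration then contains a
zero vector, and the term vanishes by Lemma \ref{identities}(b). If $q=0$, the
missing terms add up to $C^m_p(V/W)$.

It remains to evaluate \eqref{third}. By Lemma \ref{identities}(c), the inner sum
vanishes unless $\bu_{\bk,\bi}$ spans and exactly one of its vectors lies outside
the span of the others. By \eqref{rank}, this requires that $p=0$ and that the
type be $(m,1)$. Conversely, if $p=0$ and the type is $(m,1)$, then the single $v$
lies outside the span of the $w$'s. The inner sum is then
$(-1)^{q+1}\Psi(\bww_\bk)$, with $|\bk|=N'-m$. So \eqref{third} equals
$-\delta_{p,0}\,C^m_q(W)$, and the terms of the third kind add up to
\[
-C^m_q(W)\wedge C^0_p(V/W)-C^0_q(W)\wedge C^m_p(V/W).
\]
Adding (i), (ii) and (iii) gives \eqref{homotopy}.
\end{proof}

\section{Chern Classes in Algebraic $K$-theory}\label{sec:chern}

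In this section we identify the classes $\gamma_m$ and prove Theorems B and C.
Write $\gamma_{m,N}\in\HH^{2m}_\bw(BGL_N,\R(m))$ for the class of the standard
representation.

The class $\gamma_m$ of a trivial representation is zero for $m\ge1$. Indeed, it
is pulled back from the trivial group, where it is represented by the value of
$C^m_0=0$ at a frame. Theorem \ref{whitney} therefore shows that
$\gamma_{m,N+1}$ restricts to $\gamma_{m,N}$.

\begin{proposition}\label{universal}
The image of $\gamma_{m,N}$ in $\Hd^{2m}(BGL_N,\R(m))$ is the universal Chern
class $c_m$.
\end{proposition}

\begin{proof}
The group $\Hd^{2m}(BGL_N,\R(m))$ is isomorphic to $H^{2m}(BGL_N,\R(m))$, and so
consists of the real polynomials of weighted degree $m$ in $c_1,\dots,c_N$ (see
\cite{Breg}). The $\gamma_{m,N}$ are compatible with restriction and vanish for
$N<m$. So their images are $\kappa c_m$ for a real number $\kappa$ that does not
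depend on $N$.

To find $\kappa$, take $N=m$ and $F=\C(z_1,\dots,z_m)$. Let $g_j$ be the diagonal
matrix with $z_j$ in the $j$th place and 1's elsewhere. Consider the cycle
\[
\zeta=\sum_{\sigma\in\Sigma_m}\sgn(\sigma)\,
(1,\ g_{\sigma1},\ g_{\sigma1}g_{\sigma2},\ \dots,\ g_{\sigma1}\cdots g_{\sigma m}).
\]
It is the cross product of the 1-cycles $(1,z_j)$ of the factors of the diagonal
torus. On this torus $c_m$ is the product of the first Chern classes. So, in
de~Rham cohomology, $c_m(\zeta)$ is the non-zero class $\bigwedge_jdz_j/z_j$.

We evaluate $\gamma_{m,m}$ on $\zeta$ by Remark \ref{evaluate}, with $c=1$ and
$e=(1,\dots,1)$. Put $y_j=1/(1-z_j)$. The vectors of the term indexed by $\sigma$
span $F^m$, and the relation between them is
\[
(x_0,\dots,x_m)=(1-y_{\sigma1},\ y_{\sigma1}-y_{\sigma2},\ \dots,\
y_{\sigma(m-1)}-y_{\sigma m},\ y_{\sigma m}).
\]
No entry is zero, so the vectors are in general position. Since $\sum x_j=1$, we
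have $\vol_m=dx_1\wedge\dots\wedge dx_m/(x_0x_1\cdots x_m)$. The de~Rham class of
$\gamma_{m,m}(\zeta)$ is therefore that of
\[
(-1)^m\sum_\sigma\frac{dy_1\wedge\dots\wedge dy_m}
{(1-y_{\sigma1})(y_{\sigma1}-y_{\sigma2})\cdots y_{\sigma m}}
=(-1)^m\bigwedge_j\frac{dy_j}{y_j(1-y_j)}=\bigwedge_j\frac{dz_j}{z_j}.
\]
The first equality follows by induction on $m$. Inserting a new variable $y$
between consecutive entries $r,r'$ of $(1,y_{\sigma1},\dots,y_{\sigma m},0)$
multiplies the coefficient by $1/(r-y)-1/(r'-y)$, and these factors add up to
$1/(y(1-y))$. Hence $\kappa=1$.
\end{proof}

\begin{proof}[Proof of Theorem B]
For $n>0$ there is a natural Hurewicz homomorphism
\[
K_n(X)\to\varinjlim_N\HH^{-n}(X,\Q[BGL_N]).
\]
By definition, $c_m^B$ is its composite with the map induced by the universal
classes $c_m$, viewed as morphisms in the derived category of sheaves
\cite{Gillet,Breg,Schneider}. Define $c_m^\bw$ in the same way, using the
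compatible morphisms $\gamma_{m,N}:\Q[BGL_N]\to T(m)[2m]$. It is a natural
homomorphism, and it lifts $c_m^B$ by Proposition \ref{universal}.

A vector bundle of rank $N$ on $X$ is classified by a map from the nerve of a
Zariski covering to $BGL_N$. Define its class $c_m^\bw$ by pulling back
$\gamma_{m,N}$. A short exact sequence of vector bundles is classified in the same
way by a map to $BG$, where $G$ is the stabilizer of a subspace. By Theorem
\ref{whitney}, the total class is multiplicative in exact sequences. It therefore
extends to a homomorphism from $K_0(X)$ to the multiplicative group
$1+\prod_{m\ge1}\HH^{2m}_\bw(X,\R(m))$. This lifts the total Beilinson-Chern
class, by Proposition \ref{universal} and the multiplicativity of the comparison
map.
\end{proof}

\begin{proof}[Proof of Theorem C]
At the generic point, hypercohomology is the cohomology of the stalk, and the map
above is the usual Hurewicz map to $H_n(GL(F),\Q)$. Now apply Remark
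\ref{evaluate}, taking $e$ to consist of the first $N-m+1$ standard basis
vectors.
\end{proof}

\begin{remark}
If $X$ is singular, its Deligne cohomology is that of a smooth proper
hypercovering $X_\bullet$. Pulling the Hurewicz class back to $X_\bullet$, we
obtain in the same way a lift of $c_m^B$ to
$\HH^{2m-n}_\bw(X_\bullet,\R(m))$.
\end{remark}

\section{Algebraic Cycles}\label{sec:cycles}

In this section we prove Theorem D. Let $X$ be smooth and projective. If $Z$ is a
subvariety of codimension $m$, then
\[
c_m(\OO_Z)=(-1)^{m-1}(m-1)!\,[Z]
\]
by \cite[Example 15.3.1]{Fulton}. It follows from Theorem B that $[Z]$ comes from
$\HH^{2m}_\bw(X,\R(m))$.

Conversely, suppose that $u\in H^{2m}(X,\C)$ comes from this group. Since it then
comes from Deligne cohomology, it lies in $F^m\cap H^{2m}(X,\R(m))$, and so has
type $(m,m)$.

Let $\mathcal E^\bullet$ be the complex of Zariski sheaves of complex valued
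smooth forms on $X$. Its hypercohomology is $H^\bullet(X,\C)$, and that of the
subcomplex $F^q\mathcal E^\bullet$ is $F^qH^\bullet(X,\C)$. Logarithmic forms are
closed, so the map $\R(m)^\bullet_\bw\to\mathcal E^\bullet$ factors through the
direct sum of complexes
\[
\bigoplus_{q\ge m}W_{2m}\Omega^q[-q].
\]
The summands with $q>m$ map into $F^{m+1}\mathcal E^\bullet$. The summand with
$q=m$ maps into the canonical truncation $\tau_{\le m}\mathcal E^\bullet$. Thus
$u=y+z$, where $y\in F^{m+1}H^{2m}(X,\C)$ and $z$ comes from
$\HH^{2m}(X,\tau_{\le m}\mathcal E^\bullet)$.

Let $\mathcal H^q$ denote the cohomology sheaves of $\mathcal E^\bullet$. Bloch
and Ogus \cite[\S\S6--7]{BO} proved that $H^p(X,\mathcal H^q)=0$ for $p>q$, and
that the image of the resulting edge map $H^m(X,\mathcal H^m)\to H^{2m}(X,\C)$ is
spanned by the classes of algebraic cycles. So $z$ is a complex linear combination
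of such classes. Then $y=u-z$ has type $(m,m)$ and lies in $F^{m+1}$, so that
$y=0$. Since $u$ and the cycle classes lie in $H^{2m}(X,\R(m))$, the coefficients
may be taken to be real. This completes the proof.

\section{Hypergeometric Integrals}\label{sec:hyper}

In this section we prove Theorem \ref{isbw}. The plan is to insert a product of
complex powers of the $|x_j|$ in the integrand. This allows us to break the
integral into pieces that would otherwise diverge. The pieces satisfy a
differential equation of the kind found by Aomoto and Gelfand for hypergeometric
integrals (see \cite{AK}), and Lemma \ref{recognize} applies to their Laurent
coefficients. Expansions of this type for configurations of points on a line are
studied in \cite{BD} and \cite{VZ}.

We may assume that $\bv$ is essential. The conditions at $t=0$ and $t=1$ are
easily checked. At $t=0$ the integrand takes values in $\R(p)$, so $\Psi(\bv)$
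takes values in $\R(m)$. At $t=1$ the integrand has type $(p,0)$. Its integral is
zero if $n>0$, and is a product of $m$ logarithmic differentials of units if
$n=0$. It remains to show that $\Psi(\bv)$ is a Bloch-Wigner form of the required
weight. This is clear when $n=0$, so we assume that $n\ge1$.

Set $f_j=x_j/x_0$ and $e_j=df_j/f_j$. For $I\subseteq\{1,\dots,p\}$, let $e_I$ be
the product of the $e_j$ with $j\in I$. Let
$\mathcal A^\bullet\subseteq\Omega^\bullet(S)$ be the $\C$-algebra generated by
the logarithmic differentials of units on $S$.

\begin{lemma}\label{reduce}
Each $e_I$ is a sum of forms $a\wedge e_J$, where $|J|\le n$ and
$a\in\mathcal A^{|I|-|J|}$.
\end{lemma}

\begin{proof}
By induction it is enough to treat the case $|I|=n+1$. The coordinates $x_0$ and
$x_j$, $j\in I$, are linearly dependent on $L$. Choose a minimal dependent subset.
Which subsets are dependent does not vary with the point of $S$, so the
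coefficients of the relation may be taken to be units on $S$. Dividing by $x_0$,
we obtain a non-empty $I'\subseteq I$ and units $c_j$ such that
$\sum_{j\in I'}c_jf_j$ is $0$ or $1$. The differentials of the $c_jf_j$ are thus
linearly dependent, and
\[
\bigwedge_{j\in I'}\Bigl(e_j+\frac{dc_j}{c_j}\Bigr)=0 .
\]
Expand this product and multiply it by $e_{I-I'}$.
\end{proof}

Fix a good compactification $\widetilde L$. For $s=(s_0,\dots,s_p)\in\C^{p+1}$,
set
\[
\Phi_s=\prod_{j=0}^p\Bigl(\frac{|x_j|^2}{\|x\|^2}\Bigr)^{s_j},\qquad
\ell_D(s)=\sum_j\operatorname{ord}_D(x_j)\,s_j,\qquad
\ell=\prod_D\ell_D .
\]
Here $\|x\|^2=\sum|x_j|^2$, and $D$ runs through the components of the boundary.
The coefficients of $\ell_D$ are non-negative. At least one of them is positive
and at least one is zero. So $\ell$ does not vanish identically on the hyperplane
\[
\Sigma=\{s:s_0+\dots+s_p=0\}.
\]
Let $U$ be the convex open set where $\operatorname{Re}\ell_D>-1/2$ for all $D$.
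It contains the origin. Call a form on $Y$ \emph{bilogarithmic} if, locally on
$\widetilde L$, it lies in the algebra generated by the smooth forms and by the
forms $dz/z$ and $d\bar z/\bar z$, where $z$ is a local equation of a boundary
component.

\begin{lemma}\label{continue}
If $\beta$ is bilogarithmic, then $\int_L\Phi_s\beta$ converges when all
$\operatorname{Re}s_j>0$. The product $\ell(s)\int_L\Phi_s\beta$ extends to a
holomorphic function on $U$ with values in the smooth forms on $S$. This function
vanishes to order at least $\deg\ell-n$ at the origin. As meromorphic functions on
$U$,
\[
d\int_L\Phi_s\beta=\int_L\Phi_s\,(d\log\Phi_s\wedge\beta+d\beta).
\]
\end{lemma}

\begin{proof}
Work locally on $S$ and use a partition of unity. The coefficients of the integral
are sums of integrals over $\C^n$ of functions
\[
\chi\cdot\prod_{j=1}^k|z_j|^{2\ell_j(s)}\mu_j,\qquad k\le n .
\]
Here the $\ell_j$ are the forms $\ell_D$ of distinct components, and each $\mu_j$
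is one of $1$, $1/z_j$, $1/\bar z_j$ and $1/|z_j|^2$. The function $\chi$ is
smooth, has compact support in $z$, and is entire in $s$. For the first three
values of $\mu_j$, the $j$th factor is locally integrable whenever $s\in U$. For
the fourth, integrate by parts using
\[
|z|^{2\lambda-2}=\frac1\lambda\,\frac{\partial}{\partial\bar z}
\Bigl(\frac{|z|^{2\lambda}}{z}\Bigr),\qquad\operatorname{Re}\lambda>0 .
\]
Each local integral thus becomes a holomorphic function on $U$ divided by at most
$n$ of the $\ell_D$. This proves the assertions about the extension. When the
$\operatorname{Re}s_j$ are large, $\Phi_s\beta$ is of class $C^1$ on
$\widetilde L$, and the formula is Stokes' theorem. Since $d\log\Phi_s$ is
bilogarithmic and linear in $s$, the formula persists under analytic continuation.
\end{proof}

For subsets $I$ and $J$ with $n$ elements, define the functions
\[
M_{IJ}(s)=\int_L\Phi_s\,e_I\wedge\bar e_J .
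\]
By Lemma \ref{continue}, the restriction of $M_{IJ}$ to $\Sigma$ has an expansion
$\sum_{k\ge-n}M_{IJ}^{(k)}$ at the origin. The term $M^{(k)}_{IJ}$ is homogeneous
of degree $k$, and $\ell M^{(k)}_{IJ}$ is a polynomial on $\Sigma$ whose
coefficients are smooth functions on $S$.

\begin{lemma}\label{coefficients}
The coefficients of $\ell M^{(k)}_{IJ}$ lie in $\F_{n+k}$.
\end{lemma}

\begin{proof}
We have
\[
d\log\Phi_s=\sum_{j=1}^ps_j(e_j+\bar e_j)
+(s_0+\dots+s_p)\,d\log\frac{|x_0|^2}{\|x\|^2}.
\]
Apply Lemma \ref{continue} to $\beta=e_I\wedge\bar e_J$. The last term contributes
nothing on $\Sigma$, because $\Sigma$ is not contained in the polar locus. Rewrite
$e_j\wedge e_I$ and $\bar e_j\wedge\bar e_J$ by Lemma \ref{reduce}. Forms on $S$
can be taken outside the integral, and $\Phi_s\,e_{I'}\wedge\bar e_{J'}$ has
integral zero when $|I'|+|J'|<2n$. So, on $\Sigma$,
\[
dM_{IJ}=\sum_{j,K}s_j\bigl(\theta^j_{IK}\,M_{KJ}
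+\overline{\theta^j_{JK}}\,M_{IK}\bigr),
\]
where the forms $\theta^j_{IK}\in\mathcal A^1$ do not depend on $s$. Multiply by
$\ell$ and compare homogeneous parts. Since $M^{(k)}_{IJ}=0$ for $k<-n$, the
result follows by induction on $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{isbw}]
Let $\xi=\langle x_0,\dots,x_p\rangle$. By the local description \eqref{local},
the integral $\int_L\Phi_s\,\alpha(\xi)$ converges for all $s\in U$ and is
holomorphic there. Its value at the origin is $(-2\pi i)^n\Psi(\bv)$.

On the other hand, the definition of $\alpha$ gives
\[
\alpha(\xi)=\beta_0+\sum_{j=1}^p\log|f_j|^2\,\beta_j .
\]
Here the $\beta_j$ are polynomials in the $e_k$ and $\bar e_k$ with coefficients
in $\C[t,dt]$. They are homogeneous of degree $p$ when $j=0$, and of degree $p-1$
otherwise. Multiplying $\Phi_s$ by $\log|f_j|^2$ is the same as applying the
vector field $\nabla_j=\partial/\partial s_j-\partial/\partial s_0$, which is
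tangent to $\Sigma$. Using Lemma \ref{reduce} as before, we obtain
\[
\int_L\Phi_s\,\alpha(\xi)=\sum_{I,J}\Bigl(a^0_{IJ}\,M_{IJ}(s)
+\sum_{j=1}^pa^j_{IJ}\,\nabla_jM_{IJ}(s)\Bigr),
\]
first when all $\operatorname{Re}s_j>0$, and then on $U$ by continuation. The
$a^j_{IJ}$ lie in
$\mathcal A^\bullet\cdot\overline{\mathcal A^\bullet}\otimes\C[t,dt]$ and do not
depend on $s$. Their degree as forms on $S$ is $p-2n=m-n$ when $j=0$, and $m-n-1$
otherwise.

Restrict to $\Sigma$ and take the homogeneous part of degree zero. For any
$s\in\Sigma$ with $\ell(s)\ne0$, this gives
\[
(-2\pi i)^n\Psi(\bv)=\sum_{I,J}\Bigl(a^0_{IJ}\,M^{(0)}_{IJ}(s)
+\sum_{j=1}^pa^j_{IJ}\,\nabla_jM^{(1)}_{IJ}(s)\Bigr).
\]
By Lemma \ref{coefficients}, $M^{(0)}_{IJ}(s)\in\F_n$ and
$\nabla_jM^{(1)}_{IJ}(s)\in\F_{n+1}$. By Lemma \ref{recognize}, these are complex
linear combinations of Bloch-Wigner functions of weight at most $2n$ and $2n+2$,
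respectively. Their coefficients have weight at most $2(m-n)$ and $2(m-n-1)$.
Every term therefore lies in $W_{2m}\obw^\bullet(S)\otimes\C[t,dt]$.
\end{proof}

\end{document}
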